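# A short proof of the Riemann–Skorohod conversion formula for Gaussian processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Liu proved a Stratonovich–Skorohod conversion formula for Gaussian processes whose covariance has finite ρ-variation, with Skorohod–Riemann sums of order ⌊ρ⌋. We give a short proof of the full theorem in every dimension. We interpolate linearly between consecutive values of the process and smooth by the heat semigroup for time λ(1−λ). The Skorohod sum and the Itô correction then appear as terms of the ordinary Taylor expansion in λ, and one elementary inequality bounds all the other terms.

## 1. The theorem

Let $x=(x^1,\dots,x^d)$ be a continuous centered Gaussian process on $[0,T]$ with independent components and continuous covariances $R_i$. Put $v_i(t)=R_i(t,t)$ and $x_{[s,t]}=x_t-x_s$. We assume Hypothesis 1.1 of [9]:

**(H)** For some $\rho\ge1$,
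$$V:=\max_i\ \sup_{\mathcal P,\mathcal P'}\Big(\sum_{I\in\mathcal P,\ I'\in\mathcal P'}\big|E[x^i_Ix^i_{I'}]\big|^\rho\Big)^{1/\rho}<\infty ,$$
where $\mathcal P,\mathcal P'$ range over partitions of $[0,T]$. If $\rho\ge2$, then in addition each $v_i$ has finite $\rho'$-variation for some $\rho'\ge1$ with $1/\rho+1/\rho'>1$.

Put $N=\lfloor\rho\rfloor$ and $\ell=\lfloor2\rho\rfloor$. On $f:[0,T]\times\mathbb R^d\to\mathbb R$ we assume:

**(F)** The functions $f$ and $\partial_tf$ are continuous. Each $f(t,\cdot)$ is $2N+2$ times differentiable, and its partial derivatives of orders $2,\dots,2N+2$ are bounded by a constant $M$ independent of $t$.

Write $x^i_t=W(h^i_t)$, where $W$ is the isonormal process generated by $x$ over a Hilbert space $H$. If $x_0=0$, then $h_t^i$ is the indicator of $[0,t]$ in the $i$-th component. Let $D$ be the Malliavin derivative and $\delta^m$ the adjoint of $D^m$.

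For a partition $\mathcal P=\{0=t_0<\dots<t_n=T\}$ set
$$f_k=f(t_k,\cdot),\qquad \Delta_k=x_{t_{k+1}}-x_{t_k},\qquad \beta^i_k=h^i_{t_{k+1}}-h^i_{t_k},\qquad \nu^i_k=v_i(t_{k+1})-v_i(t_k).$$
We use the usual notation for multi-indices $a,b\in\mathbb N_0^d$, together with
$$\beta_k^{\otimes a}=(\beta_k^1)^{\otimes a_1}\otimes\dots\otimes(\beta_k^d)^{\otimes a_d},\qquad \delta_k^aF=\delta^{|a|}\big(F\beta_k^{\otimes a}\big).$$
The Stratonovich sum, the Skorohod sum and the correction sum of [9] are
$$
\begin{aligned}
J(\mathcal P)&=\sum_k\sum_{1\le|a|\le\ell}\frac1{a!}\,\partial^af_k(x_{t_k})\,\Delta_k^a,\\
S(\mathcal P)&=\sum_k\sum_{1\le|a|\le N}\frac1{a!}\,\delta_k^a\big[\partial^af_k(x_{t_k})\big],\\
K(\mathcal P)&=\sum_k\sum_{i=1}^d\partial_i^2f_k(x_{t_k})\,\nu_k^i .
\end{aligned}
$$
By definition, $\int_0^T\partial f(t,x_t)\,dx_t$ is the pathwise limit of $J(\mathcal P)$ as the mesh $|\mathcal P|$ tends to $0$. The integral $\int_0^T\partial f(t,x_t)\,\delta x_t$ is the limit in probability of $S(\mathcal P)$.

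**Theorem.** *Assume (H) and (F), and let $|\mathcal P|\to0$.*

1. *Almost surely $J(\mathcal P)$ converges, and*
$$\int_0^T\partial f(t,x_t)\,dx_t=f(T,x_T)-f(0,x_0)-\int_0^T\partial_tf(t,x_t)\,dt .$$
2. *$S(\mathcal P)+\frac12K(\mathcal P)\to\int_0^T\partial f(t,x_t)\,dx_t$ in probability.*
3. *Suppose also that each $\partial_i^2f$ is Lipschitz on $[0,T]\times\mathbb R^d$. Suppose that either $\rho<3/2$, or each $v_i$ has finite $\rho'$-variation with $\frac1{2\rho}+\frac1{\rho'}>1$. Then $S(\mathcal P)$ and $K(\mathcal P)$ both converge, and*
$$\int_0^T\partial f(t,x_t)\,dx_t=\int_0^T\partial f(t,x_t)\,\delta x_t+\frac12\sum_{i=1}^d\int_0^T\partial_i^2f(t,x_t)\,dR_i(t,t),$$
*where the last integrals are Young integrals.*

Liu assumes bounded derivatives up to order $2\ell$, and $2\ell\ge4N\ge2N+2$. So this statement contains the main theorem of [9] (Theorem 1.2, stated precisely as Theorem 4.6). The one-dimensional version [9, Theorem 3.5] follows by taking a primitive in the space variable.

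### Previous work

First-order Wick–Riemann sums were used by Duncan, Hu and Pasik-Duncan [4] for fractional Brownian motion with Hurst index above $1/2$. Nualart and Taqqu [13] reached all indices above $1/4$. Hu, Jolis and Tindel [7] treated rougher processes with sums of order $\ell$, assuming a rough path above $x$ and a differentiable variance. Liu [9] lowered the order to $N$ and required only (H).

Related results concern other settings. Cass and Lim [3] and Song and Tindel [14] allow more general integrands when a Gaussian rough path exists. Bender [2] proves a general Itô formula for an integral defined through the S-transform. Bellingeri and Ferrucci [1] treat non-Gaussian processes of finite $p$-variation with $p<2$.

To my knowledge, Liu's is the only previous proof of the theorem. It expands $J$ in Hermite polynomials and uses three identities for multiple divergences [9, Lemmas 2.2–2.4]. This produces a sum over six indices, which is split into six cases. One case cancels by a binomial identity. Three are estimated with the two-dimensional controls of Friz and Victoir [6]. For $d>1$ these estimates are left to the reader.

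### What is new

The contribution is the proof, which rests on the differential identity of Lemma 1. This identity has constant coefficients, so Taylor's formula produces $S+\frac12K$ directly. The terms that have to cancel in [9] never arise.

We need no Hermite expansion of the increments, no product or covariance formula for multiple divergences, and no two-dimensional control. All dimensions are treated at once, and no result of [9] is used. The proof also gives the explicit error bound (6), and it needs $2\lfloor\rho\rfloor+2$ derivatives instead of $2\lfloor2\rho\rfloor$.

The tools are classical. Differentiating along a Gaussian interpolation goes back to Slepian and Kahane. The heat equation plays a similar role in the S-transform proofs of Itô's formula [8, 2]. Bounding sums of multiple divergences by Meyer's inequality is familiar from work on weighted variations, such as [10].

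## 2. Standard facts

Call a function *tame* if it is smooth and it and all its derivatives grow at most polynomially. We use two textbook facts of Malliavin calculus [11, 12].

First, let $F$ be a tame function of finitely many variables $W(e_j)$, and let $h\in H$. Then
$$\delta_hF:=\delta(Fh)=F\,W(h)-\langle DF,h\rangle .\tag{1}$$
The operator $\delta_h$ is adjoint to the derivative in direction $h$. Hence these operators commute, and $\delta^m(F\,h_1\otimes\dots\otimes h_m)=\delta_{h_1}\cdots\delta_{h_m}F$.

Second, for $u\in\mathbb D^{m,2}(H^{\otimes m})$,
$$E|\delta^mu|^2\le C_m\big(E\|u\|^2+E\|D^mu\|^2\big).\tag{2}$$
This is the elementary $L^2$ case of Meyer's inequality. Indeed, if $u$ has chaos kernels $u_p$, then the kernels of $\delta^mu$ are their symmetrizations. So the left side is at most $\sum_p(p+m)!\,\|u_p\|^2$. The bracket equals $\sum_p\big(1+p(p-1)\cdots(p-m+1)\big)\,p!\,\|u_p\|^2$, and the ratio of the coefficients is bounded in $p$.

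For parts 1 and 3 we use two classical facts about paths, as does [9].

* If $V<\infty$, then almost surely $x$ has finite $p$-variation for every $p>2\rho$. This is Kolmogorov's criterion after a time change [5, Chapter 15].
* If $y,z$ are continuous, of finite $p$- and $q$-variation with $1/p+1/q>1$, then $\sum_ky_{t_k}(z_{t_{k+1}}-z_{t_k})$ converges to the Young integral $\int y\,dz$ as $|\mathcal P|\to0$ [15].

We write $|\cdot|_p$ for the $\ell^p$ norm of a finite array, and $\rho^*\in(1,\infty]$ for the conjugate exponent of $\rho$. Put $\kappa=\max_{i,t}\|h_t^i\|$. Constants $C$ depend only on $d,\rho,V,\kappa$.

## 3. The interpolation identity

Fix an interval $[t_k,t_{k+1}]$. For tame $g:\mathbb R^d\to\mathbb R$, $y\in\mathbb R^d$ and $\tau\ge0$, let
$$G_\tau g(y)=E\,g(y+\sqrt\tau\,\Delta_k).$$
This is a heat semigroup, possibly degenerate. It commutes with each $\partial_i$ and satisfies
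$$\partial_\tau G_\tau g=\tfrac12\sum_i\|\beta_k^i\|^2\,G_\tau\partial_i^2g .$$
For $0\le\lambda\le1$ define the random variable
$$Q_k^\lambda g=\big(G_{\lambda(1-\lambda)}\,g\big)(x_{t_k}+\lambda\Delta_k).$$
Then $Q_k^0g=g(x_{t_k})$ and $Q_k^1g=g(x_{t_{k+1}})$. By the chain rule,
$$DQ_k^\lambda g=\sum_i\big(Q_k^\lambda\partial_ig\big)\,(h^i_{t_k}+\lambda\beta^i_k).\tag{3}$$

To see why we smooth, note that $x^i_{t_k}+\lambda\Delta_k^i$ has variance $v_i(t_k)+\lambda\nu_k^i-\lambda(1-\lambda)\|\beta_k^i\|^2$. The smoothing adds back the last term, so the total variance is affine in $\lambda$.

**Lemma 1.** *For tame $g$,*
$$\frac d{d\lambda}Q_k^\lambda g=\sum_{i=1}^d\Big(\delta_{\beta_k^i}\,Q_k^\lambda\partial_ig+\tfrac12\nu_k^i\,Q_k^\lambda\partial_i^2g\Big).$$

*Proof.* Write $s=t_k$ and drop the index $k$. The chain rule and the heat equation give
$$\frac d{d\lambda}Q^\lambda g=\sum_i\Big(\Delta^i\,Q^\lambda\partial_ig+\big(\tfrac12-\lambda\big)\|\beta^i\|^2\,Q^\lambda\partial_i^2g\Big).$$
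By (1), (3) and the independence of the components,
$$\Delta^i\,Q^\lambda\partial_ig=\delta_{\beta^i}Q^\lambda\partial_ig+\langle h_s^i+\lambda\beta^i,\beta^i\rangle\,Q^\lambda\partial_i^2g .$$
The total coefficient of $Q^\lambda\partial_i^2g$ is therefore
$$\langle h_s^i,\beta^i\rangle+\tfrac12\|\beta^i\|^2=\tfrac12\big(\|h_s^i+\beta^i\|^2-\|h_s^i\|^2\big)=\tfrac12\nu^i.\qquad\square$$

## 4. The main estimate

Put
$$A(\mathcal P)=\sum_k\big(f_k(x_{t_{k+1}})-f_k(x_{t_k})\big),\qquad r_{kl}=\max_i|\langle\beta^i_k,\beta^i_l\rangle|,\qquad w_k=\max_i|\nu_k^i| .$$
Then $|r|_\rho\le dV$, $r_{kl}\le4\kappa^2$ and $w_k\le\kappa^2$. In this section we fix $\mathcal P$ and bound $A-S-\frac12K$ in $L^2$. In Steps 1–3 we assume that the $f_k$ are tame.

**Step 1: Taylor's formula.** Let $\varphi(\lambda)=\sum_kQ_k^\lambda f_k$, so that $A=\varphi(1)-\varphi(0)$. Set
$$U_{a,b}(\lambda)=\sum_k\frac{(\nu_k/2)^b}{a!\,b!}\;\delta_k^a\,Q_k^\lambda\,\partial^{a+2b}f_k .$$

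Each $Q_k^\lambda g$ is a smooth function of $(\lambda,x_{t_k},x_{t_{k+1}})$. By (1), $\delta_{\beta_k^i}$ acts on such functions as a differential operator in the last two variables, with coefficients independent of $\lambda$. It therefore commutes with $d/d\lambda$, and Lemma 1 can be iterated. The multinomial theorem gives
$$\frac{\varphi^{(m)}(\lambda)}{m!}=\sum_{|a|+|b|=m}U_{a,b}(\lambda).$$
Taylor's formula for $\varphi$ now reads
$$A=\sum_{1\le|a|+|b|\le N}U_{a,b}(0)+(N+1)\sum_{|a|+|b|=N+1}\int_0^1(1-\lambda)^N\,U_{a,b}(\lambda)\,d\lambda .\tag{4}$$

In the first sum, the terms with $b=0$ add up to $S$. The terms with $a=0$ and $|b|=1$ add up to $\frac12K$. Every remaining term of (4) has $2\le|a|+|b|\le N+1$.

**Step 2: one bound for all remaining terms.** We claim that for $2\le|a|+|b|\le N+1$ and $\lambda\in[0,1]$,
$$E|U_{a,b}(\lambda)|^2\le CM^2\sum_{k,l}r_{kl}^{|a|}\,(w_kw_l)^{|b|}.\tag{5}$$
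Let $m=|a|$ and $F_k=Q_k^\lambda\partial^{a+2b}f_k$. Then $U_{a,b}(\lambda)$ is a constant multiple of $\delta^mu$, where $u=\sum_k\nu_k^b\,F_k\,\beta_k^{\otimes a}$.

Let $0\le j\le m$. By (3), $D^jF_k$ involves only derivatives of $f_k$ of order $|a|+2|b|+j$, which lies between $2$ and $2N+2$. Moreover $|Q_k^\lambda g|\le\sup|g|$, and $\|h^i_{t_k}+\lambda\beta_k^i\|\le\kappa$ by convexity. Hence $\|D^jF_k\|\le(d\kappa)^jM$, and
$$\|D^ju\|^2=\sum_{k,l}\nu_k^b\,\nu_l^b\,\langle D^jF_k,D^jF_l\rangle\prod_i\langle\beta_k^i,\beta_l^i\rangle^{a_i}\le CM^2\sum_{k,l}r_{kl}^{|a|}\,(w_kw_l)^{|b|}.$$
Now (5) follows from (2).

**Step 3: summation.** For each remaining term of (4), we bound the sum in (5) according to $|b|$.

* If $b=0$, then $|a|=N+1$, and the sum equals $|r|_{N+1}^{N+1}$.
* If $|b|=1$, then $|a|\ge1$. By Hölder's inequality the sum is at most $C\sum_{k,l}r_{kl}w_kw_l\le C|r|_\rho\,|w|_{\rho^*}^2$.
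* If $|b|\ge2$, the sum is at most $C|w|_2^4$.

Minkowski's inequality in (4) gives
$$\boxed{\ \big\|A-S-\tfrac12K\big\|_{L^2}\le CM\Big(|r|_{N+1}^{(N+1)/2}+|w|_{\rho^*}+|w|_2^2\Big).\ }\tag{6}$$

**Step 4: general $f$.** Under (F), convolve each $f_k$ with an even, smooth, compactly supported probability density that shrinks to the origin. The resulting functions are tame and obey the same bound $M$. They converge uniformly to $f_k$, together with their derivatives up to order $2N$. So the corresponding $A$ and $K$ converge in $L^2$.

For $1\le|a|\le N$, the approximations of $\partial^af_k(x_{t_k})$ converge in $\mathbb D^{|a|,2}$. By (2), $S$ is therefore well defined and is the $L^2$ limit of its approximations. Thus (6) holds under (F).

## 5. The variance when ρ < 2

For $\rho<2$, (H) makes no separate assumption on $v_i$, and the following lemma supplies the regularity we need. It is a known consequence of [6, Theorem 1]. We prove it directly, using the dyadic decomposition of Rademacher and Menshov.

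**Lemma 2.** *If $V<\infty$, each $v_i$ has finite $q$-variation for every $q>\rho$.*

*Proof.* Drop the index $i$. For a partition $\mathcal P$ into $n$ intervals,
$$\nu_k=\langle\beta_k,\beta_k\rangle+2\langle\beta_k,h_0\rangle+2\langle\beta_k,h_{t_k}-h_0\rangle .$$
We bound the $\ell^\rho$ norms of these three sequences of inner products. The first is at most $V$. Hölder's inequality gives $\|\sum_kc_k\beta_k\|^2\le V|c|_{\rho^*}^2$, so by duality the second is at most $\kappa V^{1/2}$.

For the third, consider the coarser partitions
$$\mathcal P_j=\{t_0,\,t_{2^j},\,t_{2\cdot2^j},\dots\}\cup\{T\},\qquad 0\le j\le\log_2n .$$
The binary expansion of $k$ splits $[0,t_k]$ into intervals, at most one from each $\mathcal P_j$. For fixed $j$, the corresponding inner products with $\beta_k$ are increments of $R$ over distinct cells of the grid $\mathcal P\times\mathcal P_j$. They therefore have $\ell^\rho$ norm at most $V$. Summing over $j$, we obtain
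$$|\nu|_\rho\le C\log(2n)\quad\text{for every partition into $n$ intervals.}$$

Now take any partition. The $m$ intervals with the largest $|\nu_k|$ belong to a partition with at most $2m+1$ intervals. So the $m$-th largest $|\nu_k|$ is at most $Cm^{-1/\rho}\log(4m+2)$. The $q$-th powers of these bounds are summable in $m$. $\square$

## 6. Proof of the theorem

We use the following consequence of the inequality $|z|_{p'}\le|z|_p^{p/p'}|z|_\infty^{1-p/p'}$:

$(*)$ If $|z|_p$ stays bounded and $|z|_\infty\to0$, then $|z|_{p'}\to0$ for all $p<p'\le\infty$.

**Part 1.** By telescoping,
$$A(\mathcal P)=f(T,x_T)-f(0,x_0)-\sum_k\int_{t_k}^{t_{k+1}}\partial_tf(t,x_{t_{k+1}})\,dt .$$
Since $x$ and $\partial_tf$ are continuous, the last sum tends to $\int_0^T\partial_tf(t,x_t)\,dt$.

We have $2\le\ell+1\le2N+2$, so Taylor's formula for $f_k$ gives
$$|A-J|\le CM\sum_k|\Delta_k|^{\ell+1}.$$
Almost surely $x$ has finite $p$-variation for some $p\in(2\rho,\ell+1)$. By $(*)$ the right side tends to $0$. Thus $A$ and $J$ both converge almost surely to the stated limit.

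**Part 2.** All the $v_i$ have finite $q$-variation for some $q<\min(2,\rho^*)$. If $\rho\ge2$, take $q=\rho'<\rho^*\le2$. If $\rho<2$, then $\rho^*>2$, and Lemma 2 allows any $q\in(\rho,2)$.

So $|w|_q$ and $|r|_\rho$ stay bounded. Also $|w|_\infty$ and $|r|_\infty$ tend to $0$, because the $R_i$ are uniformly continuous. Since $N+1>\rho$, $(*)$ shows that the right side of (6) tends to $0$. Hence $S+\frac12K$ converges in probability to the limit of $A$, which is $\int_0^T\partial f(t,x_t)\,dx_t$.

**Part 3.** Now the $v_i$ have finite $q$-variation for some $q$ with $\frac1{2\rho}+\frac1q>1$. If $\rho<3/2$, Lemma 2 allows any $q\in(\rho,3/2)$. Otherwise take $q=\rho'$.

Choose $p>2\rho$ with $1/p+1/q>1$. By the Lipschitz assumption, $t\mapsto\partial_i^2f(t,x_t)$ almost surely has finite $p$-variation. Young's theorem gives
$$K(\mathcal P)\to\sum_{i=1}^d\int_0^T\partial_i^2f(t,x_t)\,dv_i(t)\quad\text{almost surely.}$$
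By Part 2, $S=(S+\frac12K)-\frac12K$ converges in probability, and the conversion formula follows. $\blacksquare$
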